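\documentclass[aps,pra,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\qh}{\hat q}
\newcommand{\xb}{\bar x}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\vk}{\mathbf k}
\newcommand{\vl}{\mathbf l}
\newcommand{\vr}{\mathbf r}
\newcommand{\vs}{\boldsymbol\sigma}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{Pair Creation and Friction At a Vacuum Bubble Wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a vacuum bubble changes the mass of charged fermions, the thermal gauge fields of the plasma create fermion pairs at its wall. We calculate the resulting pressure at leading order in the gauge coupling. It grows with the Lorentz factor $\gamma$ of the wall, first as $\gamma$ and finally as $\sqrt\gamma$, although no gauge boson acquires a mass. Such walls, including those of a gauge singlet, therefore do not run away. For a weak Yukawa coupling, we derive an upper bound on the terminal $\gamma$ that requires no assumption about the wall profile.
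\end{abstract}
\maketitle

First-order phase transitions in the early universe have long been considered as a possible origin of the baryon asymmetry~\cite{Trodden} and of gravitational waves~\cite{Caprini}. Their consequences depend on the speed of the bubble walls, which is set by the reaction of the plasma~\cite{Turok,MooreProkopec}. If the friction saturates below the driving pressure, a wall runs away. Its Lorentz factor $\gamma$ then increases until the bubbles collide, and most of the latent heat can end up in the walls. Otherwise, the wall reaches a terminal velocity and the energy goes to the plasma.

Lee, Kim, Lee and Jang~\cite{Lee} pointed out that massless photons can contribute to this friction even if the plasma is in equilibrium. From Larmor's formula, they estimated an $O(\alpha)$ pressure proportional to the velocity of a slow wall. For fast walls, B\"odeker and Moore found that the leading-order pressure saturates~\cite{BM1}, while the emission of gauge bosons that gain mass adds a term proportional to $\gamma$~\cite{BM2}. They also found that the emission of a gauge boson that stays massless gives no such term. A $\gamma^2$ law was proposed in Ref.~\cite{Hoche}, but later calculations support the linear one~\cite{AV,GJS,ABPV}. Without massive vectors, a logarithmic growth has been found in scalar theories~\cite{Ai}. Accordingly, the walls of a gauge singlet are currently taken to run away in sufficiently strong transitions~\cite{Strumia,Chiang}.

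In this paper, we show that an unbroken gauge interaction is enough to produce a pressure growing as a power of $\gamma$. The process responsible is the crossed channel of bremsstrahlung: the wall and the Coulomb field of a plasma particle together create a fermion pair. It first appears at $O(\alpha^2)$, one order beyond single emission. At very large $\gamma$, many scatterings act on each pair, which is the Landau--Pomeranchuk--Migdal (LPM) effect~\cite{Migdal}. Our main results are the pressures (\ref{main}) and (\ref{thick}) and the speed limit (\ref{limit}).

The closest earlier work is that of Strumia~\cite{Strumia}, who estimated the LPM conversion rate of a scalar of energy $E$ into charged fermions, $\propto E^{-1/2}$. He applied it to the free quanta left \emph{after} runaway walls have collided. We find that the same process acts on the wall \emph{before} the collision and ends the runaway. The equivalent-photon picture was used for massive vectors in Ref.~\cite{AV}. Our treatment of multiple scattering is the standard one~\cite{BDMPS,Zakharov,AMY}, which has also been applied to virtual photons~\cite{AGMZ} and to neutrino Yukawa couplings~\cite{ABB}.

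Consider a neutral scalar $\phi$ with a Yukawa coupling $g\phi\bar\psi\psi$. The Dirac fermion $\psi$ belongs to an $N$-dimensional representation, with Casimir $C_R$, of an unbroken gauge group with fine structure constant $\alpha\ll1$. The plasma has temperature $T$ and contains light particles charged under this group. A planar wall moves along $z$ with velocity $V$, and $s=\gamma(Vt-z)$ is the depth behind it in its rest frame. The mass $m(s)$ changes from $m_i$ outside to $m_0$ inside over a thickness $d$, and $\Delta m=m_0-m_i$. The pressure opposing the wall is
\begin{equation}
P=\int ds\,m'(s)\,\langle\bar\psi\psi\rangle .
\end{equation}
To first order in $\delta m=m-m_i$, we have $\langle\bar\psi\psi\rangle=S_0-G\,\delta m$, where $G$ is the retarded equilibrium correlator of $\bar\psi\psi$. Let
\begin{equation}
F(q)=\int ds\,m'(s)e^{iqs},\qquad
\delta m=\int\frac{dq}{2\pi}\,\frac{iF(q)}{q+i0}\,e^{-iqs}.
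\end{equation}
In the plasma frame, the mode $q$ has frequency $\omega=\gamma Vq$ and wave number $\gamma q$. The real part of $G$ is even in $q$ and the spectral function $\rho=\mathrm{Im}\,G$ is odd, so
\begin{equation}
P=P_0+\frac1\pi\int_0^\infty\frac{dq}{q}\,|F(q)|^2\,\rho(\gamma Vq,\gamma q).
\label{kubo}
\end{equation}
Here $P_0=S_0\Delta m-\frac12G|_{q\to0}\Delta m^2$ is a hydrodynamic term with a finite limit as $V\to1$. Its vacuum part is counted in the driving pressure. Formulas of this type are well known~\cite{Khlebnikov,Arnold,ACGTV}. Equation (\ref{kubo}) is of second order in $\Delta m$, but it holds for all $V$ and to all orders in $\alpha$.

Let us first recall how the known results appear in Eq.~(\ref{kubo}). At fixed $\omega$, we have $F\to\Delta m$ as $\gamma\to\infty$. Hence $P_0$ and any fixed range of frequencies contribute a constant, which contains the leading-order pressure $N(m_0^2-m_i^2)T^2/12$ of Ref.~\cite{BM1}. Since $\rho\ge0$ for $\omega>0$, Fatou's lemma gives
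\begin{equation}
\liminf_{\gamma\to\infty}\,(P-P_0)\ \ge\ \frac{\Delta m^2}{\pi}\int_0^\infty\frac{d\omega}{\omega}\,\rho(\omega,\omega).
\end{equation}
The friction can therefore saturate only if this integral along the light cone converges. The $O(\alpha)$ processes have cross sections falling as $1/(\omega T)$, and they add to $\rho$ a term of order $\alpha T^2$ up to logarithms. This gives only logarithms of $\gamma$, in agreement with Ref.~\cite{BM2}. The exchange of soft gauge bosons does not fall with energy in this way, and we now calculate its contribution for $\omega\gg T$.

We use the coordinates $\tau=(t+z)/2$ and $y=t-z$, so that $s\simeq\gamma y-\tau/2\gamma$. The operator $p=i\partial_y$ is the energy of a fast fermion moving along $z$, and $\vk$ is its transverse momentum. With two commuting sets of Pauli matrices, choose $\alpha_z=\Sigma_3$, $\beta=\Sigma_1$ and $\boldsymbol\alpha_\perp=\Sigma_2\vs$. For $\psi=(\chi,\xi)$, the Dirac equation reads $i\partial_\tau\chi=\cM^\dagger\xi$ and $2p\,\xi=\cM\chi$. Thus $\chi$ evolves with the Hamiltonian
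\begin{equation}
h(\vk)=\cM^\dagger\frac1{2p}\cM,\qquad \cM=m+i\vs\cdot\vk .
\end{equation}

We take the following description of the plasma from Refs.~\cite{BDMPS,Zakharov,AMY}. At leading order in $\alpha$, a fermion with $|p|\gg T$ sees the gauge field as a noise that is white in $\tau$ and independent of $y$. The noise delivers transverse kicks $\vl$ at the rate $C(l)\,d^2l/(2\pi)^2$ and conserves $p$ and spin. The averaged one-body density matrix $D(\vk)$, a gauge singlet and an operator in $y$ and spin, then obeys
\begin{equation}
\partial_\tau D(\vk)=-i[h(\vk),D(\vk)]+\int_l C(l)\,[D(\vk-\vl)-D(\vk)],
\label{master}
\end{equation}
where $\int_l=\int d^2l/(2\pi)^2$. In the space $\vr$ conjugate to $\vk$, the last term is $-\Gamma(r)D$ with $\Gamma(r)=\int_lC(l)(1-\cos\vl\cdot\vr)$. The Coulomb tail $C=16\pi^2\alpha^2C_R\mathcal N/l^4$~\cite{ArnoldXiao} implies, at small $r$,
\begin{equation}
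\Gamma(r)\simeq\frac{\qh_0r^2}{4}\ln\frac1{\mu^2r^2},\qquad \qh_0=4\pi\alpha^2C_R\mathcal N .
\label{gamma}
\end{equation}
Here $\mu$ is of the order of the Debye mass $m_D$, and $\mathcal N$ is the density of scatterers weighted by their charges. In QCD with $n_f$ light flavors, $\mathcal N=6\zeta(3)(1+n_f/4)T^3/\pi^2$. Until stated otherwise, we freeze the logarithm and write $\Gamma=\qh r^2/4$, where $\qh$ is the mean squared transverse momentum gained per unit time. We omit thermal masses, which are small compared with the transverse momenta found below. We also omit Pauli blocking, which affects only $|p|\lesssim T$.

For constant $m$, the Dirac sea $D_0=\theta(-p)$ solves Eq.~(\ref{master}), because it does not depend on $\vk$. The plasma alone thus creates no hard pairs. A mode $\delta m\propto e^{-iqs}$ connects the sea state $p_2=-\xb\omega$ to the state $p_1=x\omega$, where $\xb=1-x$. The matrix element is
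\begin{equation}
\delta h=\delta m\left(\frac{\cM^\dagger}{2p_1}+\frac{\cM}{2p_2}\right)=\frac{\delta m\,\cV}{2\omega x\xb},
\qquad \cV=(1-2x)m-i\vs\cdot\vk .
\end{equation}
On this mode $i\partial_\tau=-q^2/2\omega$, and $h(p_1)-h(p_2)=(k^2+m^2)/(2\omega x\xb)$. The linearized Eq.~(\ref{master}) therefore gives $\delta D=-\delta m\,R\,\cV$, with
\begin{equation}
R=\left[-\nabla_r^2+\epsilon^2-2i\omega x\xb\,\Gamma(r)\right]^{-1},\qquad \epsilon^2=m^2+x\xb q^2 .
\end{equation}
The operator $\bar\psi\psi$ is the derivative of $h$ with respect to $m$. Up to a real term independent of the plasma, its response is $N\int(\omega\,dx/2\pi)\int_k\tr\cV^\dagger\delta D/(2\omega x\xb)$, which yields
\begin{equation}
G=\frac N{2\pi}\int_0^1\frac{dx}{x\xb}\left[\nabla_r\!\cdot\!\nabla_{r'}+(1-2x)^2m^2\right]R(\vr,\vr')\Big|_{\vr=\vr'=0}.
\label{G}
\end{equation}
As a check, for $\Gamma=0$ and a timelike invariant mass $W$ (so $q^2\to-W^2$), this gives the vacuum result $\rho=NW^2(1-4m^2/W^2)^{3/2}/8\pi$. For the spacelike modes of a wall, the vacuum correlator $G_{\rm vac}$ is real.

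With $\Gamma=\qh r^2/4$, $R$ is the resolvent of the oscillator $-\nabla^2+b^2r^2$, where
\begin{equation}
b=\sqrt{-i\omega x\xb\,\qh/2},\qquad \mathrm{Re}\,b>0 .
\end{equation}
We write $R=\int_0^\infty dw\,e^{-\epsilon^2w}K_w$ in terms of the oscillator heat kernel. At the origin, $K_w=b/(2\pi\sinh2bw)$ and $\nabla\!\cdot\!\nabla'K_w=b^2/(\pi\sinh^22bw)$. After subtracting the values at $b=0$, we need the integrals
\begin{align}
\int_0^\infty du\,e^{-2au}\left(\frac1{\sinh u}-\frac1u\right)&=\ln a-\Psi(a+\tfrac12),\nonumber\\
\int_0^\infty du\,e^{-2au}\left(\frac1{\sinh^2u}-\frac1{u^2}\right)&=1+2a\,[\Psi(a)-\ln a],
\end{align}
where $a=\epsilon^2/4b$ and $\Psi$ is the digamma function. The result is
\begin{equation}
G-G_{\rm vac}=\frac N{8\pi^2}\int_0^1\frac{dx}{x\xb}
\Big\{2b+\epsilon^2[\Psi(a)-\ln a]-(1-2x)^2m^2[\Psi(a+\tfrac12)-\ln a]\Big\}.
\label{closed}
\end{equation}
Equations (\ref{kubo}) and (\ref{closed}) give the growing part of the pressure for any profile with a small mass change. For $|a|\gg1$, the expansion of $\Psi$ gives the single-scattering limit
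\begin{equation}
\rho=\frac{N\omega\qh}{12\pi^2}\int_0^1dx\left[\frac1{\epsilon^2}+\frac{(1-2x)^2m^2}{2\epsilon^4}\right]
\ \longrightarrow\ \frac{7N\omega\qh}{72\pi^2m^2}\quad(q\ll m),
\label{BH}
\end{equation}
so that $P\propto\alpha^2\gamma$. For $a\to0$, we have $\Psi(a)\simeq-1/a$, and the braces tend to $-2b$. Since $\int_0^1 dx/\sqrt{x\xb}=\pi$,
\begin{equation}
G\simeq-\frac{N}{4\sqrt2\,\pi}\sqrt{-i\omega\qh},\qquad \rho\simeq\frac N{8\pi}\sqrt{\omega\qh}.
\label{LPM}
\end{equation}
The corresponding absorption rate $g^2\rho/\omega$ of a free scalar is consistent with the estimate in Ref.~\cite{Strumia}.

For each $q>0$, the parameter $a$ tends to zero as $\gamma\to\infty$. Moreover, the braces in Eq.~(\ref{closed}) are bounded by a constant times $|b|$. Indeed, $m^2\le\epsilon^2$, and both $a[\Psi(a)-\ln a]$ and $a[\Psi(a+\frac12)-\ln a]$ are continuous on the ray $\arg a=\pi/4$, with finite limits at its two ends. We may therefore take the limit inside Eq.~(\ref{kubo}) by dominated convergence. Using $\int_0^\infty dq\,\cos(qs)/\sqrt q=\sqrt{\pi/2|s|}$, we obtain
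\begin{equation}
P\simeq\frac{N\sqrt{\gamma\qh}}{8\pi^2}\int_0^\infty\frac{dq}{\sqrt q}\,|F(q)|^2
=N\sqrt{\frac{\gamma\qh}{128\pi^3}}\int ds\,ds'\,\frac{m'(s)\,m'(s')}{\sqrt{|s-s'|}} .
\label{main}
\end{equation}
This pressure is positive for every profile and is finite for $m_i=0$. It is of first order in $\alpha$, because $\qh\propto\alpha^2$.

As an example, take the linear wall of Ref.~\cite{Lee}, $m=m_0s/d$ for $0<s<d$. The double integral equals $8m_0^2/(3\sqrt d)$, and
\begin{equation}
P\simeq\frac{Nm_0^2}{3}\sqrt{\frac{\gamma\qh}{2\pi^3d}}\simeq0.042\,Nm_0^2\sqrt{\frac{\gamma\qh}{d}} .
\end{equation}
This exceeds the leading-order pressure for $\gamma\gtrsim4T^4d/\qh$. For $m=m_0[1+\tanh(s/d)]/2$, the coefficient $0.042$ is replaced by $3\zeta(3/2)/32\pi^2\simeq0.025$.

Although we expanded in the mass, Eq.~(\ref{main}) does not require $\Delta m$ to be small compared with $m_i$, $T$ or $1/d$. To see this, fix the shape of the wall and define
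\begin{equation}
Q=(\gamma\qh/d)^{1/4},
\end{equation}
the typical transverse momentum of a pair. Measure $k$ and $m$ in units of $Q$, $y$ in units of $d/\gamma$, and $\tau$ in units of $\gamma/(dQ^2)$. Equation (\ref{master}) then contains only the parameters $m_0/Q$ and $1/(Qd)^2$. The pair-creation pressure is $Q^4$ times a function of these two. Hence the limit $\gamma\to\infty$ at fixed $m_0$ is the weak-field limit of a fixed problem, and Eq.~(\ref{main}), of order $m_0^2Q^2$, is its lowest term. By power counting, the next term is of order $m_0^4$ up to logarithms. The frequencies $\omega\lesssim m_0^4/\qh$, for which the mass is not a small perturbation, contribute at that same order. We have estimated this correction but not computed it.

The value of $\qh$ depends on the screening of the charges. We fix it by the method of Ref.~\cite{ArnoldDogan}. Put $\qh=\qh_0\ln(\Lambda^2/\mu^2)$ and treat the remainder of Eq.~(\ref{gamma}), $-\frac14\qh_0r^2\ln(\Lambda^2r^2)$, as a perturbation. For $\epsilon=0$, the unperturbed solution is $\nabla'R(\vr,0)=\vr\,e^{-br^2/2}/(2\pi r^2)$. The first-order change of $\nabla\!\cdot\!\nabla'R$ at the origin is
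\begin{equation}
\frac{\qh_0}{\qh}\frac{b^2}{4\pi^2}\int d^2r\,e^{-br^2}\ln(\Lambda^2r^2)
=\frac{\qh_0}{\qh}\frac b{4\pi}\left(\ln\frac{\Lambda^2}b-\gamma_E\right),
\end{equation}
where $\gamma_E$ is Euler's constant. Its imaginary part vanishes for $\Lambda^2=|b|\,e^{\gamma_E+\pi/4}$. The average of $\ln(x\xb)$ with the weight $1/\sqrt{x\xb}$ is $-\ln16$. Thus $\rho$ in Eq.~(\ref{LPM}) is correct to next-to-leading logarithmic order if $\qh$ solves
\begin{equation}
\qh=\qh_0\ln\left(\frac{e^{\gamma_E+\pi/4}}{\mu^2}\sqrt{\frac{\omega\qh}{32}}\right).
\end{equation}
At this accuracy, $\sqrt{\qh}$ belongs inside the $q$ integral of Eq.~(\ref{main}), with $\omega=\gamma q$. The pressure then grows as $\sqrt{\gamma\ln\gamma}$ at fixed coupling.

For a thick wall, the linear regime can also be calculated without expanding in the mass. Assume $m_i\le m\le m_0$ and $m_i^2d\gg m_0$, so that reflections are negligible and $m$ may be taken to depend on $y$ alone. Assume also $m_0^2d/T\ll\gamma\ll m_i^4d/\qh$, so that the pairs are hard and a single kick suffices. Define $E_\perp^2=k^2+m^2(y)$ and $Y_k=\int_0^ydy'\,E_\perp^2$. Since $\cM\cM^\dagger=E_\perp^2$, the exact modes are
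\begin{equation}
\chi_u=\cM^\dagger e^{-iuY_k},\qquad h\chi_u=\frac{\chi_u}{2u},\qquad
\int dy\,\chi_u^\dagger\chi_{u'}=2\pi\delta(u-u').
\end{equation}
Behind the wall, such a mode has $p=u(k^2+m_0^2)$. A kick lifts the sea state $(-u_2,\vk)$ to the state $(u_1,\vk+\vl)$ with the amplitude
\begin{equation}
\cA=\int dy\,\cM(\vk+\vl)\,\cM^\dagger(\vk)\,e^{iu_1Y_{k+l}+iu_2Y_k}.
\end{equation}
Put $u_1=xu$ and $u_2=\xb u$. The kicks conserve $p$, so the entire $p$ of the pair is supplied by the wall. The leading logarithm comes from small $\vl$, for which
\begin{equation}
P=N\int_k\int_lC(l)\int_0^1dx\int_0^\infty\frac{u\,du}{(2\pi)^2}\;u\,(k^2+m_0^2)\,\tr\cA^\dagger\cA .
\label{rate}
\end{equation}

The amplitude vanishes at $\vl=0$. To first order, $Y_{k+l}=Y_k+2\,\vk\cdot\vl\,y$, and an integration by parts turns $iuyE_\perp^2e^{iuY}$ into $-e^{iuY}$. This gives
\begin{equation}
\cA=\int dY\,B\,e^{iuY},\qquad
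B=\frac{im\,\vs\cdot\vl+(1-2x)\,\vk\cdot\vl+i\sigma_3\,\vl\times\vk}{E_\perp^2}.
\end{equation}
The matrix $B$ is a real combination of $1$ and the $i\sigma_j$, so $\tr\cA^\dagger\cA$ is even in $u$. Parseval's theorem then gives $\int_0^\infty du\,u^2\,\tr\cA^\dagger\cA=\pi\int dy\,\tr(\partial_yB^\dagger\partial_yB)/E_\perp^2$. Averaging over $x$ and over the direction of $\vl$, we find
\begin{equation}
\big\langle\tr(\partial_yB^\dagger\partial_yB)\big\rangle
=2l^2(\partial_ym)^2\,\frac{k^4+\frac23k^2m^2+m^4}{E_\perp^8}.
\end{equation}
Now $\int_ll^2C=\qh$, with the logarithm cut off at $l\sim m$. With $w=k^2/m^2$, the remaining integrals are $\int_0^\infty dw\,w^n(w^2+\frac23w+1)/(1+w)^5=7/18$ for both $n=0$ and $n=1$. Equation (\ref{rate}) becomes
\begin{equation}
P=\frac{7N\gamma\qh}{144\pi^2}\int ds\left(\frac{m'}m\right)^2\left(1+\frac{m_0^2}{m^2}\right).
\label{thick}
\end{equation}
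For $\Delta m\ll m_0$, this reproduces Eqs.~(\ref{kubo}) and (\ref{BH}), which were derived in a different way. Like the pressure of Ref.~\cite{Lee}, it is local and quadratic in the slope of the wall, but it is proportional to $\gamma$.

So far, the profile has been held fixed. Since Eq.~(\ref{main}) depends on $\gamma/d$, one might expect a wall to escape the friction by becoming thicker as it accelerates. To exclude this, we let the field equation determine the profile. Take $m=g\phi$, and let $U(\phi)$ be the potential including the leading-order plasma term~\cite{BM1}. The false vacuum is at $\phi=0$, with $U(0)=0$ and $U''(0)>0$, and the true vacuum is at $\phi=v$. Because $-i\omega$ corresponds to $\partial_y$, Eq.~(\ref{LPM}) with constant $\qh$ gives
\begin{equation}
2\partial_\tau\partial_y\phi+\kappa\,\partial_y^{1/2}\phi+U'(\phi)=0,\qquad
\kappa=\frac{Ng^2\sqrt{\qh}}{4\sqrt2\,\pi},
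\label{eom}
\end{equation}
where $\partial_y^{1/2}\phi=\int_{-\infty}^ydy'\,\partial_{y'}\phi/\sqrt{\pi(y-y')}$. The potential will enter only through the constant
\begin{equation}
M^2=\sup_\phi\left[-\frac{2U+\phi U'}{2\phi^2}\right].
\end{equation}
Integrating $(\phi^2U)'/\phi^3\ge-2M^2$ from the origin shows that $U\ge-M^2\phi^2/2$.

We use exponentially weighted norms, as is common for reaction--diffusion fronts~\cite{Lucia}. Let $\hat\phi(\lambda)=\int dy\,e^{-\lambda y}\phi$ with $\lambda=\eta+i\nu$ and $\eta>0$. The operator $\partial_y^{1/2}$ multiplies $\hat\phi$ by $\sqrt\lambda$, and
\begin{equation}
\mathrm{Re}\sqrt\lambda\ge\sqrt\eta,\qquad
\mathrm{Re}(\lambda^*\sqrt\lambda)=|\lambda|\,\mathrm{Re}\sqrt\lambda\ge\eta^{3/2}.
\label{re}
\end{equation}
Consider any solution that vanishes ahead of the light ray $y=0$ and has finite weighted norms. Multiply Eq.~(\ref{eom}) by $e^{-2\eta y}\partial_y\phi$ and integrate. The potential term gives $2\eta\int dy\,e^{-2\eta y}U$, and Parseval's theorem with Eq.~(\ref{re}) bounds the damping term. Hence
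\begin{equation}
\frac d{d\tau}\int dy\,e^{-2\eta y}(\partial_y\phi)^2\le-\eta\,(\kappa\sqrt\eta-M^2)\int dy\,e^{-2\eta y}\phi^2 .
\end{equation}
For $\eta>M^4/\kappa^2$, it follows that $\int d\tau\int dy\,e^{-2\eta y}\phi^2$ is finite. A runaway wall would approach a fixed light ray with $\phi$ of order $v$ behind it, and this integral would diverge. Therefore, Eq.~(\ref{eom}) has no runaway solution.

For a steady wall, Eq.~(\ref{eom}) reduces to
\begin{equation}
\phi''-\kappa\sqrt\gamma\,\partial_s^{1/2}\phi=U'(\phi).
\label{steady}
\end{equation}
Ahead of the wall, $\phi\propto e^{\lambda_0s}$ with $\lambda_0^2-\kappa\sqrt{\gamma\lambda_0}=U''(0)$ and $\mathrm{Re}\,\lambda_0>0$. The root is real: if $\lambda_0=|\lambda_0|e^{2i\theta}$ with $0<|\theta|<\pi/4$ made the left side real, that side would equal $-\kappa\sqrt{\gamma|\lambda_0|}\,\sin3\theta/\sin4\theta<0$. Thus $\lambda_0>(\kappa^2\gamma)^{1/3}$, and the weight $e^{-2\eta s}$ is admissible for $\eta=(\kappa^2\gamma/16)^{1/3}$. We multiply Eq.~(\ref{steady}) by $e^{-2\eta s}(\phi+\phi'/\eta)$ and integrate. With $\hat\phi$ now the transform in $s$, we get
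\begin{equation}
\int\frac{d\nu}{2\pi}\left[2\eta^2-\kappa\sqrt\gamma\left(1+\frac{|\lambda|}\eta\right)\mathrm{Re}\sqrt\lambda\right]|\hat\phi|^2
=\int ds\,e^{-2\eta s}\,(2U+\phi U').
\end{equation}
By Eq.~(\ref{re}), the bracket is at most $2\eta^2-2\kappa\sqrt{\gamma\eta}=-6\eta^2$. The right side is at least $-2M^2\int ds\,e^{-2\eta s}\phi^2$. Hence $3\eta^2\le M^2$, that is,
\begin{equation}
\gamma\le\frac{512\pi^2}{3\sqrt3}\,\frac{M^3}{N^2g^4\,\qh}.
\label{limit}
\end{equation}
At this value, with $d=1/\eta$, one has $Q^2\simeq24M^2/(Ng^2)$. The conditions $Q\gg M,\ gv,\ m_D$, under which Eq.~(\ref{eom}) describes the plasma, are then satisfied for a sufficiently weak Yukawa coupling.

To illustrate the bound, take $U=(m_\phi^2\phi^4/16v^2)[4\ln(\phi/v)-1]$ plus any thermal term that increases with $|\phi|$. Then $M^2\le\frac38e^{-5/6}m_\phi^2$, and
\begin{equation}
\gamma\le\frac{64\,m_\phi^3}{N^2g^4\,\qh}.
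\end{equation}
For one color triplet with $g=0.2$, $m_\phi=v/3$, $T=v/10$ and $\qh\simeq T^3$, we find $\gamma\lesssim2\times10^5$ and $gv/Q\simeq0.1$. By contrast, a runaway wall is expected to reach $\gamma$ of order $M_{\rm Pl}/m_\phi$~\cite{Strumia}. The limit scales as $(v/T)^3$, just like the one due to massive gauge bosons~\cite{BM2}. When the supercooling is extreme, the bubbles can still collide before reaching it.

The pressures above are leading-order results in $\alpha$, and the expansion in $m_0/Q$ is controlled by power counting only. In a non-Abelian plasma, $\qh$ receives positive corrections of relative order $\alpha\ln^2\gamma$~\cite{LMW}. We have not resummed them, and they can be of order one in the example just given. We have also left out walls that break the gauge symmetry, for which the friction of Ref.~\cite{BM2} must be added. Within these limits, the absence of massive gauge bosons does not guarantee a runaway. A Yukawa coupling to a fermion that carries a gauge charge present in the plasma already gives the wall a terminal velocity. This is the situation, for example, in Peccei--Quinn transitions with heavy quarks and in singlet models with vector-like fermions. Predictions of gravitational waves and heavy relics that assume runaway walls in such models should be checked against Eq.~(\ref{limit}).

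\end{document}
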